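\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A constant-factor improvement on the Rado bound\\ and a disproof of the centerflat conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The depth of a flat with respect to a probability measure in $\R^d$ is the infimum of the measures of the half-spaces that contain it.
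The Rado theorem gives a line of depth $\frac1d$. Magazinov and P\'or raised this to $\frac1d + \frac1{3d^3}$ for $d \geq 3$.

We show that for $d \geq 3$ there is always a line of depth at least $\frac{2}{2d-1}$, and one of depth at least $\frac{1+c}{d}$,
where $c > 0$ is an absolute constant. Thus the optimal bound exceeds $\frac1d$ by a quantity of order exactly $\frac1d$.

Bukh, Matou\v{s}ek and Nivasch conjectured that the optimal bound for $k$-flats is $\frac{k+1}{k+d+1}$. We prove that this is an upper bound
for all $d$ and $k$, and that it is attained only in the known cases $k = 0,\ d-2,\ d-1$. For lines the conjecture fails even asymptotically:
the optimal bound is below $\frac{1.89}{d}$ when $d$ is large.
\end{abstract}

\section{Introduction}

Given a Borel probability measure $\mu$ in $\R^d$ and a $k$-flat $F$ with $0 \leq k < d$, the {\it half-space depth}, or {\it Tukey depth}, of $F$ is
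$$\depth_\mu(F) = \inf \{ \mu(H) : H \supset F \text{ is a closed half-space} \}.$$
We are interested in the depth that can be guaranteed for all measures,
$$\gamma(d,k) = \inf_\mu \ \sup_{\dim F = k} \ \depth_\mu(F).$$
For points the answer is classical, and the constant in the following theorem is sharp.

\begin{thm*}[Rado,~\cite{rad}]
Each Borel probability measure in $\R^d$ has a point of depth at least $\frac{1}{d+1}$.
\end{thm*}

Applied to a projection of the measure, this gives the {\it Rado bound} $\gamma(d,k) \geq \frac{1}{d-k+1}$. A much larger value has been expected.

\begin{conj*}[Bukh, Matou\v{s}ek, Nivasch,~\cite{bmn}]
For all $0 \leq k < d$ one has $\gamma(d,k) = \frac{k+1}{k+d+1}$.
\end{conj*}

The conjectured lower bound is trivial for $k = d-1$, and was proved in~\cite{bmn} for $k = d-2$. A theorem of Klartag~\cite{kla} shows that
$\gamma(d,k) \to \frac12$ if $d - k$ is fixed and $d \to \infty$. Bukh and Nivasch~\cite{bn} proved the upper bound $\gamma(d,1) \leq \frac{2}{d+2}$.
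For general $k$ they outlined a proof of the upper bound and pointed out the gaps in it.

For lines, Magazinov and P\'or~\cite{mp} were the first to go beyond the Rado bound in all dimensions $d \geq 3$. They proved
\begin{equation}\label{eq:mp}
\gamma(d,1) \geq \frac1d + \frac{1}{3d^3}.
\end{equation}
Blagojevi\'c, Karasev and Magazinov~\cite{bkm} obtained the same gain for several measures at once. To our knowledge, \eqref{eq:mp} has remained
the best bound for $d \geq 4$; see also the recent account in~\cite{pr}. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $c > 0$ such that, for $d \geq 3$, each Borel probability measure $\mu$ in $\R^d$ has a line $\ell$ with
$$\depth_\mu(\ell) \geq \max \left\{ \frac{2}{2d-1}, \ \frac{1+c}{d} \right\}.$$
\end{thm}

The first term equals $\frac1d + \frac{1}{d(2d-1)}$. It improves~\eqref{eq:mp} in every dimension and is sharp for $d = 3$. The second term shows that
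$\gamma(d,1) - \frac1d$ has order $\frac1d$. As in~\cite{mp}, the result passes to flats of higher dimension.

\begin{cor}\label{cor:main}
If $1 \leq k \leq d-2$, then $\gamma(d,k) \geq \max \left\{ \frac{2}{2(d-k)+1}, \frac{1+c}{d-k+1} \right\}$.
\end{cor}

\begin{proof}[Reduction to Theorem~\ref{thm:main}]
Project the measure linearly onto $\R^{d-k+1}$ and take the preimage of the line given by Theorem~\ref{thm:main}.
\end{proof}

One would like to replace $\frac{1+c}{d}$ by the conjectured value $\frac{2}{d+2}$. This cannot be done: the conjecture is false in every case
that was open.

\begin{thm}\label{thm:upper}
For all $0 \leq k < d$ one has $\gamma(d,k) \leq \frac{k+1}{k+d+1}$. The inequality is strict if and only if $1 \leq k \leq d-3$.
\end{thm}

\begin{thm}\label{thm:asympt}
$\displaystyle \limsup_{d \to \infty} \ d \, \gamma(d,1) \leq \frac78 + \frac72 \log \frac43 < 1.89$.
\end{thm}

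For example, $\frac27 \leq \gamma(4,1) < \frac13$. We do not determine $\gamma(d,1)$ for any $d \geq 4$, nor the asymptotic constant.
Our value of $c$ is effective but extremely small: the proof allows $c = 2^{-10^{12}}$.

Section~\ref{sec:statements} states the main lemmas, Section~\ref{sec:top} contains the topology, and Section~\ref{sec:deduction} derives
Theorems~\ref{thm:main} and~\ref{thm:upper}. The lemmas are proved in Sections~\ref{sec:types}--\ref{sec:gap}, and Theorem~\ref{thm:asympt}
in Section~\ref{sec:asympt}.

\section{Geometric part: statements}\label{sec:statements}

All half-spaces are closed, and all logarithms are natural.

\subsection{Approximation of measures}

The following standard fact lets us prove lower bounds on any weakly dense class of measures.

\begin{prop}\label{prop:approx}
Let probability measures $\mu_j$ converge weakly to $\mu$. If each $\mu_j$ has a $k$-flat of depth at least $a > 0$, then so does $\mu$.
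\end{prop}

\begin{proof}
By tightness, some ball has $\mu_j$-measure greater than $1-a$ for all $j$. The deep flats $F_j$ meet this ball, so along a subsequence they converge
to a flat $F$. A half-space $H$ with $F \subset \partial H$ is a limit of half-spaces $H_j \supset F_j$. The portmanteau theorem gives
$\mu(H) \geq \limsup \mu_j(H_j) \geq a$.
\end{proof}

\subsection{Types of half-spaces}

The bound $\frac{2}{2d-1}$ follows the scheme of Magazinov and P\'or: a measure with no deep line produces a covering of the space of directions
$\R P^{d-1}$. The gain comes from using the normals of half-spaces in place of their central cones.

\begin{lem}[Type Lemma]\label{lem:types}
Let $d \geq 3$, and let $\mu$ be a probability measure in $\R^d$ with a positive continuous density. Suppose that every line has depth less than $\frac{2}{2d-1}$.
Then there are a $d$-fold covering $p : Y \to \R P^{d-1}$ and a continuous map $e : Y \to \R^d$ such that
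\begin{enumerate}
\item $e(y)$ is orthogonal to the direction $p(y)$;
\item $e(y) + e(y') \neq 0$ whenever $p(y) = p(y')$, including the case $y = y'$.
\end{enumerate}
\end{lem}

\subsection{Covers through a point}

The bound $\frac{1+c}{d}$ uses no topology. It rests on the next lemma.

\begin{lem}[Cover Lemma]\label{lem:cover}
There is an absolute constant $\delta \in (0, 10^{-4})$ with the following property. Let $D = d+1 \geq 1000$. Let $S \subset \R^d$ be a finite set of more than $2D^2$
points in general position, and let $\mu$ be the uniform measure on $S$ with total mass $(1-\delta)D$. Then there is a point $p \in \R^d$
such that $S$ cannot be covered by $D$ or fewer half-spaces, each containing $p$ and each of mass less than $1$.
\end{lem}

Here is the idea. Such a cover would have about $D$ members and would be nearly a partition of $S$. We construct $p$ together with a
random set of about $0.99D$ points of $S$ that meets almost all members of the cover. No point of $S$ is likely to be chosen, so the random set
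rarely falls into the overlaps. It therefore meets only about $0.99D$ members, which is too few.

\subsection{Stretched measures}

For the upper bounds we identify $\R^d$ with the hyperplane $x_0 = 1$ in $\R^{d+1}$. Given positive numbers $T = (T_1, \ldots, T_d)$, let $\mu_d$ be the distribution of
$$x(U) = \left( 1, e^{T_1 U_1}, \ldots, e^{T_d U_d} \right), \qquad U \text{ uniform in } [0,1]^d.$$
This is a continuous version of the stretched grid of~\cite{bmn2}, which is also the example used in~\cite{bn}. We say that a statement holds
{\it for stretched $T$} if it holds whenever $T_1$ is large enough, $T_2$ is large enough in terms of $T_1$, and so on. Finitely many such statements
hold simultaneously. The measure $\mu_{d-1}$ always refers to the first $d-1$ parameters.

For a finite measure $\lambda$ on $\R^n \setminus \{0\}$ put
$$\dep \lambda = \inf \{ \lambda \{ g \geq 0 \} : g \text{ is a non-zero linear functional} \}.$$
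Only directions matter here, so we identify $\lambda$ with its radial projection to the unit sphere. Write $n = d-k$ and $r = k+1$. If $F$ is a $k$-flat and
$\pi : \R^{d+1} \to \R^n$ is a linear surjection whose kernel is spanned by $F$, then $\depth_{\mu_d}(F) = \dep \pi_* \mu_d$. The conjectured constant becomes
$$\beta(n,r) = \frac{r}{2r+n-1}.$$

\begin{lem}[Balance Lemma]\label{lem:balance}
Let $n \geq 1$, $r \geq 0$, $d = n+r-1 \geq 1$, $\beta = \beta(n,r)$ and $\eps > 0$. For stretched $T$ the following holds. For every linear surjection $\pi : \R^{d+1} \to \R^n$,
every $B \geq 0$ and every finite measure $\alpha$ on $\R^n \setminus \{0\}$, of total mass $A$,
$$\dep (B \pi_* \mu_d + \alpha) \leq \beta B + (1-\beta) A + \eps (A+B).$$
\end{lem}

\begin{lem}[Gap Lemma]\label{lem:gap}
Let $n \geq 3$, $r \geq 2$ and $d = n+r-1$. There is $\eta > 0$ such that, for stretched $T$, every linear surjection $\pi : \R^{d+1} \to \R^n$ satisfies
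$\dep \pi_* \mu_d \leq \beta(n,r) - \eta$.
\end{lem}

\section{Topological part}\label{sec:top}

The obstruction we need is essentially \cite[Lemma~6]{mp}, which is credited there to Karasev. We include a short proof.

\begin{lem}\label{lem:top}
For $d \geq 3$ there are no covering $p$ and map $e$ with properties 1 and 2 of Lemma~\ref{lem:types}.
\end{lem}

\begin{proof}
The sphere $\mathbb S^{d-1}$ is simply connected. Hence the points of $Y$ over the direction of $u \in \mathbb S^{d-1}$ can be labelled continuously as $y_1(u), \ldots, y_d(u)$.
There is a fixed involution $\iota$ with $y_j(-u) = y_{\iota(j)}(u)$. The field $v(u) = e(y_1(u)) + e(y_{\iota(1)}(u))$ is tangent to the sphere, never zero, and even.
Since $v(u) \perp u$, the map $v/|v|$ is homotopic to the identity and has degree $1$. But an even map factors through $\R P^{d-1}$ and so has even degree.
\end{proof}

\section{Deduction of Theorems~\ref{thm:main} and~\ref{thm:upper} from Lemmas~\ref{lem:types}--\ref{lem:top}}\label{sec:deduction}

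\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:types} and~\ref{lem:top}, a measure with a positive continuous density has a line of depth at least $\frac{2}{2d-1}$. Proposition~\ref{prop:approx}
extends this to all measures.

Now take $S$, $\mu$ and $p$ as in Lemma~\ref{lem:cover}. Consider the finitely many convex sets $\conv(S \setminus H)$, where $H$ is a half-space with $p \in H$ and $\mu(H) < 1$.
Any $d+1$ of them share a point of $S$. By Helly's theorem they all share a point $q$, and we may take $q \neq p$. None of these half-spaces $H$ contains $q$.
Thus every half-space containing the line $pq$ has mass at least $1$. (Such pairs of points were studied in~\cite{ps}.)

After normalization, the measures in Lemma~\ref{lem:cover} are weakly dense. So for $d+1 \geq 1000$ every probability measure has a line of depth at least $\frac{1}{(1-\delta)(d+1)}$.
If $d \geq 3/\delta$, this is at least $\frac{1 + \delta/2}{d}$. If $d < 3/\delta$, then $\frac{2}{2d-1} \geq \frac{1+\delta/6}{d}$. Hence $c = \delta/6$ works.
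\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemma~\ref{lem:balance} with $B = 1$ and $\alpha = 0$ gives the upper bound. The range $1 \leq k \leq d-3$ is the range $r \geq 2$, $n \geq 3$, where
Lemma~\ref{lem:gap} gives strict inequality. In the remaining cases the matching lower bound is known: by~\cite{rad} for $k = 0$, by~\cite{bmn} and
Proposition~\ref{prop:approx} for $k = d-2$, and trivially for $k = d-1$.
\end{proof}

\section{Half-spaces through a median line}\label{sec:types}

In this section we prove Lemma~\ref{lem:types}. Put $a = \frac{2}{2d-1}$, so that
\begin{equation}\label{eq:a}
1 - (d-1)a = da - 1 = \frac a2.
\end{equation}

\noindent {\bf Step 1. The median.} This step repeats \cite[Lemma~4]{mp}. For a direction $\ell$, let $o \in \ell^\perp$ maximize the depth of the line $o + \ell$.
A maximum exists, because the depth is continuous in $(\ell, o)$ and tends to $0$ uniformly as $|o| \to \infty$. For a unit vector $v \perp \ell$ write
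$H_v = \{ x : \ip{x - o}{v} \geq 0 \}$, and put
$$N(\ell) = \{ v \perp \ell : |v| = 1, \ \mu(H_v) < a \}.$$
A {\it circuit} is a set of at most $d$ vectors of $N(\ell)$ whose convex hull contains $0$. The half-spaces of a circuit cover $\R^d$.
By~\eqref{eq:a} a circuit therefore has exactly $d$ vectors, and they span a simplex in $\ell^\perp$ with $0$ in its interior.

The vectors minimizing $\mu(H_v)$ have $0$ in their convex hull, since otherwise a small shift of $o$ would increase the depth. By Carath\'eodory's theorem they include a circuit.
Any other point of $\ell^\perp$ lies in the interior of a half-space of this circuit, so it has smaller depth. Thus $o = o(\ell)$ is unique, and by compactness it is continuous in $\ell$.

\smallskip
\noindent {\bf Step 2. The types.} Fix a circuit $v_1, \ldots, v_d$, with $\sum t_i v_i = 0$ and $t_i > 0$. Define its {\it cells}
$$B_j = \R^d \setminus \bigcup_{i \neq j} H_{v_i}.$$
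The cells are disjoint, $B_j \subset H_{v_j}$, and $\mu(B_j) > a/2$ by~\eqref{eq:a}. Also by~\eqref{eq:a}, any two half-spaces of a circuit intersect in a set of measure less than $a/2$.

Write $v \in N(\ell)$ as $\sum c_i t_i v_i$. The $c_i$ are unique up to adding a common constant. If $c_j$ is the largest of them, then
$v = - \sum_{i \neq j} (c_j - c_i) t_i v_i$, and so $H_v \supset B_j$. Since $\mu(H_v) < a$, the half-space $H_v$ cannot contain two cells. We call $j$ the {\it type} of $v$.

Two members of another circuit $v'_1, \ldots, v'_d$ cannot contain the same cell $B_j$, because their intersection is too small.
So every circuit has exactly one vector of each type. Relabel so that $H_{v'_j} \supset B_j$, and let $B'_1, \ldots, B'_d$ be the cells of the second circuit.
For $i \neq j$ the cells $B'_i$ and $B_j$ are disjoint, so no $H_v$ with $v \in N(\ell)$ contains both. Hence the partition of $N(\ell)$ into types does not depend on the circuit.

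\smallskip
\noindent {\bf Step 3. Continuity.} Project a circuit at $\ell_0$ to $\ell^\perp$ and normalize its vectors. For $\ell$ near $\ell_0$ this gives a circuit depending continuously on $\ell$.
On the open set $\{ (\ell, v) : v \in N(\ell) \}$ the conditions ``$c_j$ is largest'' define $d$ disjoint relatively closed sets that cover it. So each of them is open.
Consequently the types form a $d$-fold covering $p : Y \to \R P^{d-1}$. For a type $y \subset N(\ell)$ put
$$e(y) = \int_y \bigl( a - \mu(H_v) \bigr) \, v \, dv,$$
with respect to the surface measure on the unit sphere of $\ell^\perp$. The integrand, extended by zero, is continuous in $(\ell, v)$. So $e$ is continuous, and property~1 is clear.

If $e(y) + e(y') = 0$, then $0 \in \conv (y \cup y')$. By Carath\'eodory's theorem some circuit then uses at most two types. This is impossible for $d \geq 3$, which proves property~2. \qed

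\section{A tilted isotropic position}\label{sec:position}

Sections~\ref{sec:position}--\ref{sec:cover} are devoted to Lemma~\ref{lem:cover}. Throughout them we use the absolute constants
$$\tau = 30, \qquad \eps = 10^{-5}, \qquad \Lambda = 4^{30/\eps}, \qquad K = (e \Lambda)^{1/\eps}, \qquad \delta = 10^{-4}/K,$$
and the parameters
$$N = (1-\delta)D, \qquad s = \lfloor D/100 \rfloor, \qquad L = D - s, \qquad \sigma = (N - \tau s)/D.$$
Note that $s \geq 0.009D$ and $\frac12 \leq \sigma \leq 1$.

Replace each $x \in S$ by the vector $(1,x) \in \R^D$. Any $D$ of these vectors are linearly independent. Half-spaces become sets $\{ f \geq 0 \}$ with $f$ linear, and it suffices to find
$p$ as a positive combination of $S$. The problem does not change if we apply an invertible linear map, or multiply the vectors of $S$ by positive numbers.

For an $s$-dimensional subspace $V$, let $P_V$ be the orthogonal projection onto $V$, and let $J_V(A)$ be the factor by which a linear map $A$ multiplies $s$-dimensional volume on $V$.

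\begin{lem}\label{lem:position}
We may assume that $S$ consists of unit vectors and that, for some $s$-dimensional subspace $V$,
\begin{gather}
\int \log |Ax| \, d\mu \geq \sigma \log |\det A| + \tau \log J_V(A) \quad \text{for all } A \in GL_D(\R), \label{eq:star} \\
\int x x^{\top} d\mu = \sigma I + \tau P_V. \label{eq:cov}
\end{gather}
\end{lem}

\begin{proof}
Fix any $s$-dimensional subspace $V_0$, and consider
$$\Phi(A) = \int \log |Ax| \, d\mu - \sigma \log |\det A| - \tau \log J_{V_0}(A).$$
Since $N = \sigma D + \tau s$, the function $\Phi$ is invariant under scaling of $A$. So let $A$ have operator norm $1$, attained at a unit vector $u$, and let $t$ be its least singular value.
Then $|\det A| \leq t$, $J_{V_0}(A) \leq 1$ and $|Ax| \geq \max \{ |\ip{x}{u}|, t|x| \}$.

By general position there is $c_0 > 0$ such that, for every unit $u$, fewer than $D$ points of $S$ have $|\ip xu| < c_0$. Their mass is at most $D^2/|S| < \sigma$.
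Hence $\Phi(A) \geq (\sigma - D^2/|S|) \log (1/t) - C$, with $C$ independent of $A$. Thus $\Phi$ attains its minimum at some $A_0$.

Replace each $x$ by $A_0 x / |A_0 x|$ and put $V = A_0 V_0$. The inequality $\Phi(AA_0) \geq \Phi(A_0)$ is~\eqref{eq:star}. It is an equality at $A = I$, and differentiating there gives~\eqref{eq:cov}.
\end{proof}

\noindent {\it Remark.} For $\tau = 0$ this is the radial isotropic position of Barthe~\cite{bar} and Forster~\cite{for}. The extra term makes $\Phi$ non-convex, and we will use
the global inequality~\eqref{eq:star} as well as its first variation.
\smallskip

By~\eqref{eq:cov} and the Cauchy--Schwarz inequality, every function $h$ on $S$ satisfies
\begin{equation}\label{eq:bessel}
\left| \int h(x) \, x \, d\mu \right|^2 \leq 31 \int h^2 \, d\mu.
\end{equation}

Let $z(x)$ be the projection of $x$ to $V^\perp$. For $X = (x_1, \ldots, x_L) \in S^L$ put $\Delta(X) = |\det (z(x_1), \ldots, z(x_L))| \leq 1$. Call $X$ {\it good} if
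$$\Delta(X) \geq e^{-2D} \qquad \text{and} \qquad |x_1 + \ldots + x_L| \leq 16 \sqrt D.$$

\begin{lem}\label{lem:good}
$\mu^L \{ X : X \text{ is good} \} \geq 2^{-D} L!$.
\end{lem}

\begin{proof}
We have $\int z z^\top d\mu = \sigma I$ on $V^\perp$. By the Cauchy--Binet formula, $\mathbb P = \Delta^2 \mu^L / (\sigma^L L!)$ is a probability measure. It is the determinantal measure
with kernel $\kappa(x,x') = \ip{z(x)}{z(x')}/\sigma$, and its two-point density is $\kappa(x,x) \kappa(x',x') - \kappa(x,x')^2$ (see~\cite{hkpv}). Therefore
$$\mathbb E \Bigl| \sum x_i \Bigr|^2 = L + \left| \int \kappa(x,x) \, x \, d\mu \right|^2 - \iint \ip{x}{x'} \, \kappa(x,x')^2 \, d\mu \, d\mu.$$
The double integral equals $\sigma^{-2} | \int x \otimes z \otimes z \, d\mu |^2 \geq 0$. Also $\kappa(x,x) \leq 2$ and $\int \kappa(x,x) \, d\mu = L$.
So by~\eqref{eq:bessel} the expectation is at most $63D$, and $\mathbb P \{ |\sum x_i| > 16 \sqrt D \} < \frac14$. Next,
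$$\mathbb P \{ \Delta < e^{-2D} \} \leq e^{-4D} \frac{N^L}{\sigma^L L!} \leq e^{-4D} \, 2^D e^D < \frac14.$$
Thus $X$ is good with probability at least $\frac12$. Since $\Delta \leq 1$, the good tuples have $\mu^L$-measure at least $\frac12 \sigma^L L! \geq 2^{-D} L!$.
\end{proof}

Adding a good tuple to $\mu$ produces a measure that, after a bounded change of metric, is heavy in almost all directions.

\begin{lem}\label{lem:metric}
For each good $X$ there is a linear map $A_X$, not depending on the order of $X$, such that
\begin{enumerate}
\item $|x| \leq |A_X x| \leq \sqrt\Lambda \, |x|$ for all $x \in \R^D$;
\item with $y(x) = A_X x / |A_X x|$ and $\nu = \mu + \tau \sum_{i=1}^L \delta_{x_i}$, the operator $\int y y^\top d\nu$ has at most $\eps D$ eigenvalues below $12$.
\end{enumerate}
\end{lem}

\begin{proof}
An orthonormal basis of $V$ together with $X$ spans a parallelepiped of volume $\Delta(X)$. So Hadamard's inequality gives $J_V(A) \prod |Ax_i| \geq |\det A| \, \Delta(X)$.
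Combining this with~\eqref{eq:star}, we get
\begin{equation}\label{eq:starstar}
\int \log |Ax| \, d\nu \geq 30 \log |\det A| - 60D \qquad \text{whenever } |\det A| \geq 1.
\end{equation}

Start with $A = I$. While condition 2 fails for $A$, let $E$ be the span of the eigenvectors with eigenvalues below $12$, and replace $A$ by $(I + P_E)A$.
One such step increases $\log |\det A|$ by $\log 2 \cdot \dim E$. It increases the left-hand side of~\eqref{eq:starstar} by
$$\frac12 \int \log \bigl( 1 + 3 |P_E y|^2 \bigr) \, d\nu \leq \frac32 \int |P_E y|^2 \, d\nu \leq 18 \dim E.$$
As $30 \log 2 > 20$, inequality~\eqref{eq:starstar} shows that the dimensions $\dim E$ add up to at most $30D$. Each of them exceeds $\eps D$, so the process stops after at most $30/\eps$ steps.
Each step multiplies $|Ax|$ by a factor between $1$ and $2$, which gives condition~1.
\end{proof}

\section{Random tuples with a common point}\label{sec:select}

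To a good tuple $X$ we assign the zonotope
$$Z(X) = \left\{ \int u(x) \frac{x}{|A_X x|} \, d\mu \ : \ u : S \to [1,2] \right\}.$$
For $0 \leq t \leq L$ and $p \in \R^D$, let $\mathcal A_t(p)$ be the set of tuples $(x_1, \ldots, x_t) \in S^t$ that extend to a good tuple $X = (x_1, \ldots, x_L)$ with
\begin{equation}\label{eq:p}
p - \tau (x_1 + \ldots + x_t) \in Z(X).
\end{equation}
This set is invariant under permutations of the entries.

\begin{lem}\label{lem:select}
There are $t \geq L - \eps D$, a vector $p$, and a probability distribution on $\mathcal A_t(p)$ such that every function $h \geq 0$ on $S$ satisfies
$$\mathbb E \sum_{i=1}^t h(x_i) \leq K \int h \, d\mu.$$
\end{lem}

\begin{proof}
Put $F_t(p) = \mu^t(\mathcal A_t(p))/t!$. Then $F_t(p) \leq N^t/t! \leq e^D$.

We first bound $\max F_L$ from below by a volume argument. Each $Z(X)$ contains a translate of $\Lambda^{-1/2} Z_0$, where $Z_0 = \{ \int u(x) \, x \, d\mu : 0 \leq u \leq 1 \}$.
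By the volume formula for zonotopes~\cite{she}, Hadamard's inequality and the Cauchy--Binet formula,
$$\vol Z_0 = \frac{1}{D!} \int |\det| \, d\mu^D \geq \frac{1}{D!} \int {\det}^2 \, d\mu^D = \det (\sigma I + \tau P_V) \geq 2^{-D}.$$
With Lemma~\ref{lem:good} this gives $\int F_L(p) \, dp \geq (4 \sqrt\Lambda)^{-D}$. By~\eqref{eq:bessel}, the vectors of $Z(X)$ have length at most $12 \sqrt D$.
So $F_L$ vanishes outside the ball of radius $500 \sqrt D$, whose volume is at most $(500 \sqrt{2 \pi e})^D \leq 2100^D$. Hence $\max F_L \geq (8400 \sqrt\Lambda)^{-D} \geq \Lambda^{-D}$.

Now choose $(t,p)$ to maximize $K^t F_t(p)$; this expression takes finitely many values. Then $K^t e^D \geq K^L \Lambda^{-D}$, which means $L - t \leq \eps D$.
Take the restriction of $\mu^t$ to $\mathcal A_t(p)$ and normalize it. If an entry $x$ is deleted from a tuple in $\mathcal A_t(p)$, the rest belongs to $\mathcal A_{t-1}(p - \tau x)$.
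So the expected number of entries equal to $x$ is at most
$$\mu\{x\} \, \frac{F_{t-1}(p - \tau x)}{F_t(p)} \leq K \mu\{x\},$$
by the maximality of $(t,p)$.
\end{proof}

\noindent {\it Remark.} The extremal choice of $(t,p)$ is an analogue of passing to a spread subfamily in~\cite{alwz}.

\section{Proof of Lemma~\ref{lem:cover}}\label{sec:cover}

Take $t$ and $p$ from Lemma~\ref{lem:select}. By~\eqref{eq:p}, the vector $p$ is a positive combination of $S$. Suppose that $S$ is covered by half-spaces $H_1, \ldots, H_m$, $m \leq D$,
each containing $p$ and of mass less than $1$. Let $w(x) \geq 1$ be the number of them that contain $x \in S$. Then
\begin{equation}\label{eq:overlap}
m > (1-\delta) D \qquad \text{and} \qquad \int (w - 1) \, d\mu \leq \delta D.
\end{equation}

\begin{lem}\label{lem:rank}
For each $(x_1, \ldots, x_t) \in \mathcal A_t(p)$, at most $(512 \eps + 24 \Lambda \delta) D$ of the half-spaces $H_j$ contain none of $x_1, \ldots, x_t$.
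\end{lem}

\begin{proof}
Let $X$ be a good extension satisfying~\eqref{eq:p}, and let $u$ be the corresponding function in the definition of $Z(X)$. Write $A = A_X$ and $y = Ax/|Ax|$, and put
$$\nu' = \mu + \tau \sum_{i=1}^t \delta_{x_i}, \qquad C = \int y y^\top d\nu'.$$
The operator $C$ differs from the one in Lemma~\ref{lem:metric} by rank at most $L - t \leq \eps D$. So its eigenvectors with eigenvalues below $12$ span a subspace $E$ with $\dim E \leq 2 \eps D$.

\smallskip
\noindent {\bf Step 1. Bounds on one half-space.} Let $H_j = \{ x : \ip{\varphi_j}{Ax} \geq 0 \}$ contain none of $x_1, \ldots, x_t$. Since $p \in H_j$, $1 \leq u \leq 2$ and $|Ax_i| \geq 1$,
$$0 \leq \ip{\varphi_j}{Ap} \leq 2 \int \ip{\varphi_j}{y}_+ \, d\mu - \int \ip{\varphi_j}{y}_- \, d\mu - \tau \sum_{i=1}^t |\ip{\varphi_j}{y(x_i)}|.$$
As $S$ spans $\R^D$, the first integral is positive. Scale $\varphi_j$ so that it equals $1$. Then
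\begin{equation}\label{eq:l1}
\int |\ip{\varphi_j}{y}| \, d\nu' \leq 3, \qquad \text{and hence} \qquad |C \varphi_j| \leq 3.
\end{equation}
By~\eqref{eq:cov} and condition 1 of Lemma~\ref{lem:metric},
$$\frac{|\varphi_j|^2}{2\Lambda} \leq \int \ip{\varphi_j}{y}^2 \, d\mu \leq 3 |\varphi_j|,$$
so $|\varphi_j| \leq 6 \Lambda$. Put $\psi_j = \varphi_j - P_E \varphi_j$. By~\eqref{eq:l1} and the definition of $E$,
\begin{equation}\label{eq:psi}
|\psi_j| \leq \frac{3}{12} = \frac14, \qquad \ip{C \psi_j}{\psi_j} = \ip{C \varphi_j}{\psi_j} \leq \frac34.
\end{equation}

\noindent {\bf Step 2. Removing the overlaps.} Let $O = \{ x \in S : w(x) \geq 2 \}$. By~\eqref{eq:overlap} we have $\sum_j \mu(H_j \cap O) \leq 2 \delta D$.
So at most $24 \Lambda \delta D$ indices satisfy $\mu(H_j \cap O) > \frac{1}{12 \Lambda}$. Let $J$ be the set of the other indices $j$ for which $H_j$ contains none of $x_1, \ldots, x_t$.
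It remains to prove that $|J| \leq 512 \eps D$.

For $j \in J$ put $B_j = (H_j \cap S) \setminus O$ and $b_j = \int_{B_j} y \, d\mu$. The sets $B_j$ are disjoint and have mass less than $1$. In particular $|b_j| \leq 1$. Moreover,
$$\ip{\varphi_j}{b_j} \geq 1 - |\varphi_j| \, \mu(H_j \cap O) \geq \frac12.$$

\noindent {\bf Step 3. A rank estimate.} Consider the matrix
$$R_{jl} = \ip{P_E \varphi_j}{b_l} = \ip{\varphi_j}{b_l} - \ip{\psi_j}{b_l} \qquad (j, l \in J).$$
Its rank is at most $\dim E$, and its diagonal entries are at least $\frac12 - \frac14 = \frac14$. By~\eqref{eq:l1}, \eqref{eq:psi} and the Cauchy--Schwarz inequality,
$$\sum_l |\ip{\varphi_j}{b_l}| \leq 3, \qquad \sum_l \ip{\psi_j}{b_l}^2 \leq \int \ip{\psi_j}{y}^2 \, d\mu \leq \frac34.$$
So every row of $R$ has Euclidean norm at most $4$. We now use the standard inequality $(\tr R)^2 \leq \rank R \cdot \sum R_{jl}^2$, as in~\cite{alo}.
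It gives $|J|^2/16 \leq 2 \eps D \cdot 16 |J|$, that is, $|J| \leq 512 \eps D$.
\end{proof}

The points $x_1, \ldots, x_t$ meet at most $\sum_i w(x_i)$ of the half-spaces. By Lemma~\ref{lem:select} with $h = w-1$, and by~\eqref{eq:overlap}, some tuple in $\mathcal A_t(p)$ has
$\sum_i w(x_i) \leq L + K \delta D$. Together with Lemma~\ref{lem:rank} this yields
$$1 - \delta < \frac mD \leq 0.991 + K \delta + 512 \eps + 24 \Lambda \delta.$$
So $0.009 < 512 \eps + 26 K \delta = 0.00772$. This contradiction proves Lemma~\ref{lem:cover}. \qed

\section{Limits of stretched measures}\label{sec:limits}

This section proves Lemma~\ref{lem:balance}. The induction is modelled on the covering lemma of Bukh and Nivasch~\cite{bn}; the additional measure $\alpha$ lets us avoid their stair-flats.
Convergence of measures means weak convergence on the sphere. The mass $\lambda \{ g \geq 0 \}$ is upper semicontinuous both in $\lambda$ and in $g \neq 0$.
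Hence $\dep$ is upper semicontinuous, and the infimum defining it may be taken over any dense set of functionals.

\begin{lem}\label{lem:limit}
Let $2 \leq n \leq d$ and fix $T_1, \ldots, T_{d-1}$. Consider a sequence of measures $\lambda_j = B_j (\pi_j)_* \mu_d + \alpha_j$ as in Lemma~\ref{lem:balance}, with $T_d \to \infty$
and bounded total masses. Write $\pi_j(x) = \rho_j(x_0, \ldots, x_{d-1}) + x_d v_j$. After perturbing $\pi_j$, which changes $\dep \lambda_j$ by $o(1)$, choosing coordinates in $\R^n$ for each $j$, and passing to a subsequence,
we may assume the following.
\begin{enumerate}
\item $v_j \neq 0$, and $\alpha_j$ has no atom in the direction $-v_j$.
\item $B_j \to B$, $\alpha_j \to \alpha$, $v_j/|v_j| \to e$, and $\rho_j$ converges to a surjection $\rho$.
\item With $\omega = \rho_* \mu_{d-1}$ and some $a \in [0,B]$,
\begin{equation}\label{eq:limit}
\lambda_j \to \lambda = (B-a) \, \omega + a \delta_e + \alpha.
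\end{equation}
\end{enumerate}
In particular, $\dep \lambda \geq \limsup \dep \lambda_j$.
\end{lem}

\begin{proof}
The measure $\mu_d$ vanishes on linear hyperplanes, so $\dep \lambda_j$ depends continuously on $\pi_j$. A small perturbation makes $\rho_j$ surjective and ensures assertion~1.
Choose coordinates so that $\rho_j \rho_j^\top = I$. Compactness then gives assertion~2. We may also assume that $- T_d^{-1} \log |v_j| \to \xi \in [-\infty, \infty]$.
If $U_d > \xi$, then $x_d |v_j| \to \infty$ and the direction of $\pi_j(x)$ tends to $e$. If $U_d < \xi$, then $\pi_j(x) \to \rho(x_0, \ldots, x_{d-1})$, which is non-zero almost surely.
As $U_d$ is independent of the other coordinates, assertion~3 follows.
\end{proof}

For a measure $\lambda$ as in~\eqref{eq:limit} we cancel antipodal mass. Let $A$ be the total mass of $\alpha$, and put
$$m = \min (a, \alpha\{-e\}), \qquad b = a - m, \qquad \alpha' = \alpha - m \delta_{-e},$$
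$$\lambda' = (B-a) \, \omega + b \delta_e + \alpha'.$$
Let $q$ be the orthogonal projection onto $e^\perp$, and let $\alpha''$ be the restriction of $\alpha'$ to the complement of $\{ e, -e \}$. Using functionals that do not vanish at $e$, we get
\begin{equation}\label{eq:cancel}
\dep \lambda \leq m + \dep \lambda'.
\end{equation}
A functional vanishing at $e$ can be perturbed to take either sign there. Hence
\begin{equation}\label{eq:pencil}
\dep \lambda' \leq \dep \bigl( (B-a) \, q_* \omega + q_* \alpha'' \bigr) + \min \bigl( \lambda'\{e\}, \lambda'\{-e\} \bigr).
\end{equation}

\begin{lem}\label{lem:two}
Let $n \geq 2$ and $r \geq 1$. Put $\beta_1 = \beta(n-1,r)$ and $\beta_2 = \beta(n,r-1)$. Suppose that $\mu_{d-1}$ satisfies the conclusion of Lemma~\ref{lem:balance} for $(n-1,r)$ and for $(n,r-1)$,
with a given $\eps$. Then
\begin{align}
\dep \lambda &\leq \beta_1 B + (1-\beta_1) A - \beta_1 b + \eps (A+B), \label{eq:one} \\
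\dep \lambda &\leq \beta_2 B + (1-\beta_2) A + (1 - 2\beta_2) b + \eps (A+B). \label{eq:two}
\end{align}
\end{lem}

\begin{proof}
Either $b = 0$ or $\lambda'\{-e\} = 0$. In both cases the minimum in~\eqref{eq:pencil} is at most $\frac12 \alpha' \{ e, -e \} \leq (1 - \beta_1) \, \alpha' \{ e, -e \}$. So the hypothesis for $(n-1,r)$ gives
$$\dep \lambda' \leq \beta_1 (B-a) + (1-\beta_1)(A-m) + \eps(A+B).$$
The hypothesis for $(n,r-1)$, with the additional measure $b \delta_e + \alpha'$, gives
$$\dep \lambda' \leq \beta_2 (B-a) + (1-\beta_2)(A-m+b) + \eps(A+B).$$
Now use~\eqref{eq:cancel} and $a = b+m$.
\end{proof}

The weight
$$\theta = \frac{r(2r+n-3)}{(2r+n-1)(r+n-2)} \in (0,1)$$
satisfies
\begin{equation}\label{eq:theta}
\theta (1 - 2\beta_2) = (1-\theta) \beta_1, \qquad \theta \beta_2 + (1-\theta) \beta_1 = \beta(n,r).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
If $n = 1$, then $\beta = \frac12$, and one of the two rays has mass at most $(A+B)/2$. If $r = 0$, then $\beta = 0$ and $\pi$ is invertible, and we take $g$ with $g \circ \pi = -x_0$.

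Otherwise we use induction on $d$. Let $T_1, \ldots, T_{d-1}$ be such that the hypothesis of Lemma~\ref{lem:two} holds with $\eps/2$. Suppose that the assertion fails for arbitrarily large $T_d$,
and normalize $A + B = 1$. Lemma~\ref{lem:limit} gives a limit with $\dep \lambda \geq \beta B + (1-\beta)A + \eps$. On the other hand, average~\eqref{eq:one} and~\eqref{eq:two} with weights
$1-\theta$ and $\theta$. By~\eqref{eq:theta} the terms with $b$ cancel, and $\dep \lambda \leq \beta B + (1-\beta)A + \eps/2$. This is a contradiction.
\end{proof}

\section{Stair-half-spaces}\label{sec:stair}

Let thresholds $a_1, \ldots, a_d \in [0,1]$ and signs $s_0, \ldots, s_d \in \{ +1, -1 \}$ be given. The corresponding {\it stair-half-space} $\Sigma$ consists of all $U \in [0,1]^d$ for which some index $j$ satisfies
$$s_j = +1, \qquad U_j \geq a_j, \qquad U_l \leq a_l \ \text{ for all $l > j$ with $s_l = -1$}.$$
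For $j = 0$ the condition $U_j \geq a_j$ is omitted. The notion and the next lemma are adapted from~\cite{bn}.

\begin{lem}\label{lem:stair}
Let $\eps \in (0,1)$. For stretched $T$, each stair-half-space $\Sigma$ admits a linear functional $g$ that is positive on $x(\Sigma)$ and satisfies $\mu_d \{ g \geq 0 \} \leq \vol \Sigma + \eps$.
\end{lem}

\begin{proof}
Put $\zeta = \eps/(4d)$ and $T_0 = 0$, and define $g$ by
$$g(x(U)) = s_0 + \sum_{l=1}^d s_l \, e^{T_l (U_l - a_l + s_l \zeta)}.$$
The $l$th term has absolute value at most $e^{2T_l}$. Let $U \in \Sigma$, with index $j$ as in the definition. The $j$th term is at least $e^{\zeta T_j}$, and each later negative term has absolute value at most $e^{-\zeta T_l}$.
For stretched $T$ the sum is therefore positive.

Now let $U \notin \Sigma$ and $|U_l - a_l| > 2\zeta$ for all $l$. Let $j$ be the largest index with $U_j > a_j$, or $j = 0$ if there is none. Then $s_j = -1$, the $j$th term is at most $-e^{\zeta T_j}$,
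and each later term has absolute value at most $e^{-\zeta T_l}$. So the sum is negative. The points $U$ that we have excluded have volume at most $4d\zeta = \eps$.
\end{proof}

\section{Proof of Lemma~\ref{lem:gap}}\label{sec:gap}

We first treat $n = 3$, where we prove a stronger statement. It says that a family of cases of Lemma~\ref{lem:balance} is not sharp.

\begin{lem}\label{lem:three}
Let $r, A \geq 0$ be integers with $r + A \geq 2$, and put $B = A + 2r + 2$. There is $\eta > 0$ such that, for stretched $T$,
$$\dep (B \pi_* \mu_{r+2} + \alpha) \leq A + r - \eta$$
for every linear surjection $\pi : \R^{r+3} \to \R^3$ and every sum $\alpha$ of $A$ unit point masses.
\end{lem}

\begin{proof}
We use induction on $r$.

\smallskip
\noindent {\bf Case 1.} $r = 0$. Then $A \geq 2$, and we may assume that $\pi$ is the identity. Write $\alpha = \sum \delta_{-p_i}$, and suppose that the depth exceeds $A - \frac{1}{20}$.

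If some $p_i$ lay outside the convex cone over the support of $\mu_2$, there would be a functional negative on the support and positive at $p_i$. The depth would then be at most $A - 1$.
So we may assume $p_i = x(\xi_i, \chi_i)$ with $(\xi_i, \chi_i) \in [0,1]^2$ and $\chi_1 \leq \chi_2 \leq \ldots \leq \chi_A$. Apply Lemma~\ref{lem:stair} with $\eps = \frac{1}{20B}$.
It shows that a stair-half-space $\Sigma$ containing $t$ of the points $(\xi_i, \chi_i)$ satisfies $B \vol \Sigma > t - 0.1$.

The stair-half-spaces $\{ U_2 \geq \chi_1 \}$ and $\{ U_2 \geq \chi_2 \}$ give $B \chi_1 < 2.1$ and $B \chi_2 < 3.1$. The quadrants
$$\{ U_1 \leq \xi_1, \ U_2 \leq \chi \} \qquad \text{and} \qquad \{ U_1 \geq \xi_1, \ U_2 \leq \chi \}$$
are stair-half-spaces too. For $\chi = \chi_1$ both contain the first point. Hence $B \chi_1 \min(\xi_1, 1-\xi_1) > 0.9$, and so $\frac37 < \xi_1 < \frac47$. For $\chi = \chi_2$ one of them contains the first two points.
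Hence $3.1 \cdot \frac47 > 1.9$, which is false.

\smallskip
\noindent {\bf Case 2.} $r \geq 1$. Let $\eta$ be small; the constants in $O(\eta)$ below depend only on $r$ and $A$. Fix $T_1, \ldots, T_{r+1}$ so that the induction hypothesis holds for at most $A+1$ point masses,
and so that the hypothesis of Lemma~\ref{lem:two} holds with $\eps = \eta$. Suppose that the assertion fails for arbitrarily large $T_{r+2}$. Lemma~\ref{lem:limit} gives a limit with $\dep \lambda \geq A + r - \eta$,
in which $\alpha$ is again a sum of $A$ unit point masses.

Here $\beta_1 = \frac{r}{2r+1}$ and $\beta_2 = \frac{r-1}{2r}$. So~\eqref{eq:one} and~\eqref{eq:two} read
$$\dep \lambda \leq A + r - \beta_1 (b-1) + O(\eta), \qquad \dep \lambda \leq A + r + \frac{b-1}{r} + O(\eta).$$
Hence $b = 1 + O(\eta)$. In particular $b > 0$, so $m = \alpha\{-e\}$ is an integer between $0$ and $A$. By~\eqref{eq:cancel},
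\begin{equation}\label{eq:reduced}
\dep \bigl( (B-m-1) \, \omega + \delta_e + \alpha' \bigr) \geq A + r - m - O(\eta).
\end{equation}
The measure in~\eqref{eq:reduced} is of the kind considered in the lemma, with parameters $r-1$ and $A+1-m$.

\smallskip
\noindent {\bf Subcase 2.1.} $r + A - m \geq 2$. For small $\eta$, inequality~\eqref{eq:reduced} contradicts the induction hypothesis.

\smallskip
\noindent {\bf Subcase 2.2.} $r + A - m \leq 1$. Then $r = 1$, $m = A \geq 1$ and $B = A+4$. Thus $\alpha' = 0$, $B - a = 3 + O(\eta)$ and $\dep \lambda' \geq 1 - \eta$. Write $\omega' = q_* \omega$.
By~\eqref{eq:pencil},
\begin{equation}\label{eq:third}
\dep \omega' \geq \tfrac13 - O(\eta).
\end{equation}

All atoms of $\alpha_j$ converge to $-e$, and we magnify the picture near that point. Put $e_j = v_j/|v_j|$. For large $j$ the atoms of $\alpha_j$ have directions $-e_j + w_{ij}$, where $w_{ij} \perp e_j$
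and $0 \neq w_{ij} \to 0$. Apply the linear map that fixes $e_j^\perp$ and multiplies $e_j$ by $\max_i |w_{ij}|$. This does not change $\dep \lambda_j$. Its composition with $\rho_j$ tends to $q \rho$.
As in the proof of Lemma~\ref{lem:limit}, a subsequence of the new measures converges to
$$\lambda^* = B' \omega' + (B - B') \, \delta_e + \sum_{i=1}^A \delta_{-e + z_i},$$
where $0 \leq B' \leq B$, $z_i \in e^\perp$ and, after relabelling, $|z_1| = 1$. We still have $\dep \lambda^* \geq A + 1 - \eta$.

Lemma~\ref{lem:balance} for $(n,r) = (2,1)$ gives $\dep (\omega' + \frac{1}{100} \delta_{z_1}) \leq \frac13 + \frac{1}{150} + O(\eta)$. Compare this with~\eqref{eq:third}.
For small $\eta$ there must be a functional $h$ on $e^\perp$ with $h(z_1) < 0$ and $w := \omega' \{ h \geq 0 \} \leq 0.35$.

Test $\lambda^*$ on the functionals $g = h \circ q + t \ip{\cdot}{e}$. For large positive $t$, the functional $g$ is negative at all the points $-e + z_i$. For small negative $t$, it is negative at $e$ and at $-e + z_1$. Therefore
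$$B' w + B - B' \geq A + 1 - \eta \qquad \text{and} \qquad B' w + A - 1 \geq A + 1 - \eta.$$
That is, $B'(1-w) \leq 3 + \eta$ and $B' w \geq 2 - \eta$. For small $\eta$ this contradicts $w \leq 0.35$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
For $n = 3$, take $A = 0$ in Lemma~\ref{lem:three} and divide by $2r+2$. Let $n \geq 4$, and suppose that the lemma holds for $(n-1,r)$ with a gap $\eta_1$. Put $\beta = \beta(n,r)$.

Fix stretched $T_1, \ldots, T_{d-1}$ and consider any limit~\eqref{eq:limit} with $B = 1$ and $\alpha = 0$. By~\eqref{eq:pencil} and~\eqref{eq:two},
$$\dep \lambda \leq (1-a)(\beta_1 - \eta_1), \qquad \dep \lambda \leq \beta_2 + (1 - 2\beta_2) a + \eps.$$
By~\eqref{eq:theta} these give $\dep \lambda \leq \beta - (1-\theta)(1-a)\eta_1 + \eps$. If $\dep \lambda \geq \beta/2$, the first inequality also gives $1 - a \geq \beta/2$.
So, with $\eps = (1-\theta) \beta \eta_1/4$, every limit satisfies $\dep \lambda \leq \beta - \eps$. By Lemma~\ref{lem:limit}, the assertion holds with $\eta = \eps/2$ for all large $T_d$.
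\end{proof}

\section{Proof of Theorem~\ref{thm:asympt}}\label{sec:asympt}

Choose $T$ so that Lemma~\ref{lem:stair} holds with $\eps = d^{-2}$. Let $\ell$ be a line, and put $a = \depth_{\mu_d}(\ell) - \eps$. We may assume $a > 0$.
Then $\ell$ meets the box $x([0,1]^d)$ in a segment, with endpoints $x(P)$ and $x(Q)$.

Every stair-half-space containing $P$ and $Q$ has volume at least $a$. Indeed, the functional $g$ from Lemma~\ref{lem:stair} is positive on the segment.
So $\ell$ is disjoint from the compact convex set of points of the box with $g \leq 0$, and some half-space containing $\ell$ avoids this set.

Put
$$h_j = \max(P_j, Q_j), \qquad M_j = \prod_{l > j} h_l, \qquad t_j = M_j - M_{j-1}, \qquad g_j = a - t_j.$$
For each $j$ choose one of the points $P$, $Q$ whose $j$th coordinate is the smaller, breaking ties arbitrarily, and call it the {\it low point} of $j$. This splits the indices into two classes.
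We use three kinds of stair-half-spaces containing $P$ and $Q$.

The first is $\{ U : U_l \leq h_l \text{ for all } l \}$. It gives $M_0 \geq a$, so all $h_j$ are positive.

Let $R$ be the low point of $j$. The second kind is $\{ U : U_j \geq R_j, \ U_l \leq h_l \text{ for } l > j \}$. It gives $M_j (1 - R_j) \geq a$, that is, $M_{j-1}(1 - R_j/h_j) \geq g_j$. Writing $g_j^+ = \max(g_j, 0)$, we obtain
\begin{equation}\label{eq:decay}
R_j / h_j \leq e^{-g_j^+}.
\end{equation}

The third kind depends on an index $i$ with $0 \leq i < j$. It consists of all $U$ such that $U_l \leq h_l$ for $l > j$, and
$$\text{either} \quad U_j \geq h_j, \qquad \text{or} \quad U_i \geq R_i \ \text{ and } \ U_l \leq R_l \ \text{ for } i < l < j.$$
For $i = 0$ the condition on $U_i$ is omitted, and we set $R_0 = 0$. Computing the volume gives
$$g_j \leq M_{j-1} (1 - R_i) \prod_{i < l < j} R_l.$$

Put $i_0 = \lfloor 3d/7 \rfloor$, $z = M_{i_0}$ and $\rho = z/(i_0+1)$. For $j > i_0$, sum the last inequality over $0 \leq i \leq i_0$. The sum telescopes, and by~\eqref{eq:decay} we get
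$$g_j^+ \leq \rho \prod_{i_0 < l < j} \frac{R_l}{h_l} \leq \rho \, e^{-G_j},$$
where $G_j$ is the sum of $g_l^+$ over the indices $l$ in the class of $j$ with $i_0 < l < j$. Hence $e^{G_j + g_j^+} - e^{G_j} \leq \rho e^\rho$.
So if a class has $t$ indices above $i_0$, the sum of $g_j^+$ over them is at most $\log (1 + t \rho e^\rho)$. By concavity of the logarithm,
$$(d - i_0) \, a = \sum_{j > i_0} (t_j + g_j) \leq 1 - z + 2 \log \left( 1 + \frac{(d - i_0) \rho e^\rho}{2} \right).$$
As $d \to \infty$, the right-hand side equals $1 - z + 2 \log (1 + \frac23 z) + o(1)$, uniformly in $z \in [0,1]$. This expression is largest at $z = \frac12$. Thus
$$\frac47 \, d a \leq \frac12 + 2 \log \frac43 + o(1),$$
uniformly in $\ell$, and Theorem~\ref{thm:asympt} follows. \qed

\end{document}
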